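\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{conj}{Conjecture}[section]
\newtheorem{theorem}[conj]{Theorem}
\newtheorem{proposition}[conj]{Proposition}
\newtheorem{lemma}[conj]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[conj]{Definition}
\newtheorem{remark}[conj]{Remark}

\begin{document}

\title{Coin tossing, h-vectors of cotransversal matroids and pure O-sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oh proved that every cotransversal matroid has a pure O-sequence as its
h-vector, as conjectured by Stanley. We give a short proof that needs only
Hall's marriage theorem, one sign-reversing involution, and two ways of reading
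a sequence of coin tosses.
\end{abstract}

\section{Introduction}

A finite nonempty set of monomials is an \newword{order ideal} if it contains
the divisors of each of its members. It is \newword{pure} if its maximal
members under divisibility share one degree. Counting the members of a pure
order ideal by degree gives a \newword{pure O-sequence}; trailing zeros are
ignored. In 1977, Stanley \cite{St} proposed the following.

\begin{conj}
Every matroid has a pure O-sequence as its h-vector.
\end{conj}

Merino \cite{Me} settled the cographic case and Schweig \cite{Sch} the case of
lattice path matroids. The introduction of \cite{Oh2} has a recent list of
known cases. The cotransversal case is due to Oh \cite{Oh}. His proof builds on
Postnikov's theory of fine mixed subdivisions of generalized permutohedra
\cite{Po}, and constructs a subdivision whose cells record external activity.
Sarmiento \cite{Sa} later gave an algebraic proof. He showed that certain power
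ideals attached to transversal matroids are monomial, and combined this with
the known Hilbert series of power ideals.

We keep Oh's order ideal and give a new way to count its members. Up to a
common factor, its degree generating function and the h-polynomial are both
probabilities that a random submodular function is nonnegative. Such a
probability is an alternating sum over chains of sets, and for a single chain
the two terms describe the same event in a sequence of coin tosses. The
argument starts from the definition of the h-vector and uses no subdivisions,
activities or commutative algebra. Unlike Oh's proof, it does not produce a
bijection between bases and monomials.

The ingredients have precedents. Inclusion--exclusion over chains goes back to
Narushima \cite{Na}, and Postnikov and Shapiro \cite[Section 8]{PS} used it to
find Hilbert series of monomial ideals related to parking functions. Derksen
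and Fink \cite{DF} expand indicator functions of polymatroid polytopes over
chains. The involution we use is a counting form of Quillen's conical
contraction \cite{Qu}. The coin-tossing step is the classical relation between
the binomial and negative binomial distributions, and is close in spirit to the
use of lattice paths in \cite{Sch}. Our contribution is to put these together,
and we prove each in the form we need.

Section 2 recalls transversal matroids and states the theorem. Section 3 proves
the chain formula. Section 4 defines the two probabilities, and Section 5 shows
that they are equal and finishes the proof.

\section{Preliminaries on matroids}

The \newword{h-vector} $(h_0,\ldots,h_d)$ of a matroid of rank $d$ is defined
by
\begin{equation}\label{eq:h}
h(t)=\sum_{k=0}^{d}h_kt^k=\sum_{I\text{ independent}}t^{|I|}(1-t)^{d-|I|}.
\end{equation}
Let $A_1,\ldots,A_m$ be subsets of a finite set $E$. Form the bipartite graph
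joining $e\in E$ to the index $i\in[m]=\{1,\ldots,m\}$ whenever $e\in A_i$. The
subsets of $E$ that can be matched into $[m]$ are the independent sets of a
\newword{transversal matroid}, and $(A_1,\ldots,A_m)$ is a
\newword{presentation} of it. A matroid is \newword{cotransversal} if its dual
is transversal. Our goal is the following theorem.

\begin{theorem}[\cite{Oh}]\label{thm:main}
Every cotransversal matroid has a pure O-sequence as its h-vector.
\end{theorem}

We need two textbook facts about matchings (see \cite{Ox}).

\begin{theorem}[Hall \cite{Ha}]
Finite sets $D_1,\ldots,D_k$ have distinct representatives $d_i\in D_i$ if and
only if $|\bigcup_{i\in S}D_i|\geq|S|$ for every $S\subseteq[k]$.
\end{theorem}

\begin{lemma}\label{lem:pres}
A transversal matroid of rank $r$ has a presentation by $r$ sets.
\end{lemma}

\begin{proof}
Take any presentation and a maximum matching $\mu$, and renumber so that $\mu$
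covers the indices in $[r]$. It suffices to match every base $B$ to $[r]$. Let
$\nu$ be a maximum matching covering $B$. Neither matching can be enlarged, so
each path component of the symmetric difference $\mu\triangle\nu$ has even
length, and hence has both ends on the same side. In $\nu$, replace the
$\nu$-edges by the $\mu$-edges along those paths whose ends are indices. The
result matches $B$ to $[r]$.
\end{proof}

From now on, $\M$ is a transversal matroid of rank $r$ on a set $E$ of size
$n$, with presentation $(A_1,\ldots,A_r)$, and $h(t)$ is the h-polynomial of
its dual $\M^*$. For $S\subseteq[r]$ we write $A(S)=\bigcup_{i\in S}A_i$.

\section{Submodular functions}

A real function $f$ on the subsets of $[r]$ is \newword{submodular} if
$f(S\cup T)+f(S\cap T)\leq f(S)+f(T)$ for all $S$ and $T$. A \newword{chain} is
a family of subsets of $[r]$, possibly the empty family, that is totally
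ordered by inclusion. We say that $f<0$ on a chain $\CC$ if $f(S)<0$ for every
$S\in\CC$, and we write $f\geq0$ if $f$ takes no negative value.

\begin{lemma}\label{lem:chain}
If $f$ is submodular, then
\[
\sum_{\CC\,:\ f<0\text{ on }\CC}(-1)^{|\CC|}=
\begin{cases}1&\text{if }f\geq0,\\0&\text{otherwise,}\end{cases}
\]
where the sum runs over chains.
\end{lemma}

\begin{proof}
If $f\geq0$, only the empty chain occurs. Otherwise fix a set $U$ minimizing
$f$, so that $f(U)<0$. Given a chain $\CC$ in the sum, let $S$ be its largest
member that does not contain $U$, or $S=\emptyset$ if there is no such member.
Then $f(S\cup U)<0$. This is clear if $S=\emptyset$, and if $S\in\CC$ it
follows from
\[
f(S\cup U)\leq f(S)+f(U)-f(S\cap U)\leq f(S)<0.
\]
The members of $\CC$ that do not contain $U$ lie inside $S$, and the others
contain $S\cup U$. So we get another chain in the sum by adding $S\cup U$ to
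$\CC$ if it is absent and removing it if it is present. This does not change
$S$, since $S\cup U$ contains $U$. The operation is therefore an involution,
and it reverses the sign.
\end{proof}

Taking expectations, a random submodular function $f$ satisfies
\begin{equation}\label{eq:chain}
\PP(f\geq0)=\sum_{\text{chains }\CC}(-1)^{|\CC|}\,\PP(f<0\text{ on }\CC).
\end{equation}

\section{Monomials and spanning sets of $\M$}

We identify a vector $a\in\NN^r$, where $\NN=\{0,1,2,\ldots\}$, with the
monomial $x_1^{a_1}\cdots x_r^{a_r}$ of degree $|a|=a_1+\cdots+a_r$.

\begin{definition}
Let $X$ be the set of $a\in\NN^r$ for which there are pairwise disjoint sets
$B_i\subseteq A_i$ with $|B_i|=a_i+1$ for all $i\in[r]$.
\end{definition}

\begin{remark}
The vectors $(|B_1|,\ldots,|B_r|)$ are the base points of \cite{Oh} with the
coordinate $x_0$ omitted, so $X$ is the order ideal of that paper. We will not
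use this.
\end{remark}

For $Z\subseteq E$ and $a\in\NN^r$, define functions on the subsets of $[r]$ by
\[
f_Z(S)=|Z\cap A(S)|-|S|,\qquad g_a(S)=|A(S)|-\sum_{i\in S}(a_i+1).
\]
Both are submodular, because $A(S\cup T)=A(S)\cup A(T)$ and
$A(S\cap T)\subseteq A(S)\cap A(T)$, while the subtracted terms are additive.

Fix $0<t<1$. Let $Z$ be a random subset of $E$ that contains each element
independently with probability $1-t$. Let $a$ be a random vector with
independent coordinates such that $\PP(a_i=k)=(1-t)t^k$ for $k\in\NN$.

\begin{lemma}\label{lem:prob}
We have
\[
\PP(f_Z\geq0)=(1-t)^r\,h(t)
\qquad\text{and}\qquad
\PP(g_a\geq0)=(1-t)^r\sum_{b\in X}t^{|b|}.
\]
\end{lemma}

\begin{proof}
By Hall's theorem for the sets $Z\cap A_i$, we have $f_Z\geq0$ exactly when $Z$
contains a base of $\M$, that is, when $E\setminus Z$ is independent in $\M^*$.
For each $I\subseteq E$, the probability that $E\setminus Z=I$ is
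$t^{|I|}(1-t)^{n-|I|}$. Since $\M^*$ has rank $n-r$, the first formula follows
from \eqref{eq:h}.

By Hall's theorem for the family in which $A_i$ is repeated $a_i+1$ times, we
have $g_a\geq0$ exactly when $a\in X$. The second formula follows, since
$\PP(a=b)=(1-t)^rt^{|b|}$ for each $b\in\NN^r$.
\end{proof}

\section{Coin tossing along a chain}

It remains to compare the two probabilities, and by \eqref{eq:chain} we may do
so one chain at a time.

\begin{lemma}\label{lem:coin}
For every chain $\CC$, we have
$\PP(f_Z<0\text{ on }\CC)=\PP(g_a<0\text{ on }\CC)$.
\end{lemma}

\begin{proof}
The sets $S\in\CC$ are nested, and so are the sets $A(S)$. Renumber $[r]$, and
number the elements of $E$ as $1,\ldots,n$, so that all of these sets are
initial segments. The distributions of $Z$ and $a$ are unaffected by the
numbering.

Toss a coin infinitely often, with probability $t$ of tails. Let $Z$ be the set
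of times in $[n]$ at which heads occurs. Let $a_i$ be the number of tails
between the $(i-1)$st head (the start, if $i=1$) and the $i$th head. Each of
$Z$ and $a$ then has the required distribution.

Let $S\in\CC$ be nonempty. Among the first $|A(S)|$ tosses there are
$|Z\cap A(S)|$ heads, and the $|S|$th head occurs at time
$\sum_{i\in S}(a_i+1)$. Thus $f_Z(S)<0$ and $g_a(S)<0$ both say that
\emph{the $|S|$th head comes after the first $|A(S)|$ tosses}. Since also
$f_Z(\emptyset)=g_a(\emptyset)=0$, the two events in the statement coincide.
\end{proof}

\begin{proposition}\label{prop:main}
The set $X$ is a pure order ideal, and $\sum_{b\in X}t^{|b|}=h(t)$.
\end{proposition}

\begin{proof}
The set $X$ is finite, and it contains the zero vector because a base of $\M$
can be matched to $[r]$. Removing an element from a set $B_i$ with $|B_i|\geq2$
shows that $X$ is closed under division. If an element of some $A_i$ lies in
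none of $B_1,\ldots,B_r$, we can add it to $B_i$. So for a maximal monomial the
sets $B_i$ partition $A([r])$, and its degree is $|A([r])|-r$. Hence $X$ is a
pure order ideal.

Equation \eqref{eq:chain} and Lemma~\ref{lem:coin} give
$\PP(f_Z\geq0)=\PP(g_a\geq0)$. By Lemma~\ref{lem:prob}, the polynomials $h(t)$
and $\sum_{b\in X}t^{|b|}$ agree for all $0<t<1$, so they are equal.
\end{proof}

Every cotransversal matroid is of the form $\M^*$, so Theorem~\ref{thm:main} is
proved.

\medskip

We close with an example. Take $E=[4]$, $A_1=\{1,2,3\}$ and $A_2=\{3,4\}$. Then
$X=\{1,x_1,x_2,x_1^2,x_1x_2\}$. The dual matroid has rank $2$, four independent
singletons and five bases, so $h(t)=(1-t)^2+4t(1-t)+5t^2=1+2t+2t^2$. The table
lists the chains of nonempty sets, with the common probability from
Lemma~\ref{lem:coin}.

\begin{center}
\begin{tabular}{|c|l|c|}
\hline
Chain & Event & Probability\\
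\hline
empty & no condition & $1$\\
$\{1\}$ & no head in $3$ tosses & $t^3$\\
$\{2\}$ & no head in $2$ tosses & $t^2$\\
$\{1,2\}$ & at most one head in $4$ tosses & $4t^3-3t^4$\\
$\{1\}\subset\{1,2\}$ & no head in the first $3$, at most one in $4$ & $t^3$\\
$\{2\}\subset\{1,2\}$ & no head in the first $2$, at most one in $4$ & $2t^3-t^4$\\
\hline
\end{tabular}
\end{center}

\noindent
The alternating sum \eqref{eq:chain} is
$1-t^2-2t^3+2t^4=(1-t)^2(1+2t+2t^2)$, in agreement with both formulas of
Lemma~\ref{lem:prob}.

\end{document}
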